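\documentclass[11pt,letterpaper]{article}
\usepackage[textwidth=160mm,textheight=220mm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\io}{\int_{\Omega}}
\newcommand{\R}{\mathcal R}
\newcommand{\Tm}{T_{\max}}

\begin{document}
\title{\bfseries Global boundedness below the critical mass in a Keller--Segel
system with nondecaying signal-dependent sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\textbf{Abstract.} We consider the fully parabolic Keller--Segel system on a
bounded planar domain, with linear diffusion, no source term and a sensitivity
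$\chi(v)$ of either sign. For constant $\chi$, solutions of mass $m$ are bounded
if $m\chi<4\pi$, but the Lyapunov functional behind this result is lost when
$\chi$ varies. We prove that the sharp constant $4\pi$ persists and that only
large signal concentrations matter. If $\chi'(s)/(1+|\chi(s)|)\to0$ and
$m\liminf_{s\to\infty}\chi(s)<4\pi$, then the solution is global and bounded.
The same holds if $\chi$ merely approaches a subcritical constant on a sequence
of long intervals. In particular, repulsive sensitivities such as $-(1+s)^k$
admit bounded solutions for every mass without logistic damping. The proof
shifts the signal by its local level, on a parabolic cylinder whose size is
chosen so that this level takes a prescribed value.

\textbf{Keywords.} Keller--Segel system, signal-dependent sensitivity, critical
mass, chemo-repulsion, boundedness

\textbf{AMS (2020) Subject Classification.} 35K51, 35A01, 35B45, 92C17
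\end{quote}

\tableofcontents

\section{Introduction and main result}
\subsection{Model and motivation}\label{subsec-motivation}
Let $\Omega\subset\mathbb R^2$ be a smoothly bounded domain. Our subject is the
chemotaxis system
\begin{equation}\label{eq-model}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\chi(v)\nabla v),&x\in\Omega,\ t>0,\\
v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Omega,
\end{cases}
\end{equation}
which goes back to Keller and Segel \cite{KS}. Cells of density $u$ secrete a
signal of concentration $v$. The signal attracts them where $\chi(v)>0$ and
repels them where $\chi(v)<0$. Their total mass $m=\io u_0$ is conserved.

For a constant sensitivity $\chi\equiv\alpha>0$, the free energy
\begin{equation}\label{eq-free}
\io u\log u-\alpha\io uv+\frac\alpha2\io(|\nabla v|^2+v^2)
\end{equation}
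decreases in time. Nagai, Senba and Yoshida \cite{NSY} combined this fact with
the Moser--Trudinger inequality and obtained boundedness for $\alpha m<4\pi$.
If $\chi$ is not constant, the derivative of \eqref{eq-free} contains an
additional term of no definite sign, which scales like the dissipation. The
argument then breaks down, even if $\chi$ differs from $\alpha$ only on a
bounded interval.

Very recently, Ahn and Hwang \cite{AH} proved boundedness for every mass when
$\chi$ is positive and $\chi(s)\to0$ as $s\to\infty$. For such sensitivities,
the strength of the response at moderate concentrations is irrelevant to
blow-up. We know of no corresponding result when $\chi$ has a nonzero limit or
is unbounded. Even for a purely repulsive response, the large-data results
known to us for such sensitivities require a logistic source \cite{WOrlicz,LLM}.
We are led to ask:
{\it Without any damping, is boundedness guaranteed by the behavior of $\chi$ at
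large concentrations alone, up to the same critical mass as in the classical
model?}

We give an affirmative answer for all sensitivities that converge to a finite
limit or vary slowly at infinity.

\subsection{Research background}
\emph{Constant sensitivity.}
Besides \cite{NSY}, the subcritical theory was developed by Biler \cite{Biler}
and by Gajewski and Zacharias \cite{GZ}. For radial solutions in a disk, the
threshold is $8\pi$. Horstmann and Wang \cite{HW} found unbounded solutions in
simply connected domains whenever
$\alpha m\in(4\pi,\infty)\setminus4\pi\mathbb N$, and Herrero and Vel\'azquez
\cite{HV} constructed radial solutions that blow up in finite time. Nagai, Senba
and Suzuki \cite{NSS} localized \eqref{eq-free} to study the concentration of
mass at isolated blow-up points. For constant $\chi<0$, every planar solution is
bounded by a theorem of Cie\'slak, Lauren\c{c}ot and Morales-Rodrigo \cite{CLM},
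which rests on the Lyapunov functional
$\io u\log u+\frac{|\chi|}2\io|\nabla v|^2$.

\emph{Decaying sensitivity.}
For $\chi(v)=\chi_0/v$ in two dimensions, Winkler \cite{Wsingular} and Fujie
\cite{Fujie} treated $0<\chi_0<1$, Lankeit \cite{Lankeit} went slightly beyond
$\chi_0=1$ in convex domains, and Jiang \cite{Jiang} studied $\chi_0<0$. Fujie
and Senba considered general positive sensitivities tending to zero, both for an
elliptic signal equation \cite{FS1} and for radial solutions with a rapidly
relaxing signal \cite{FS2}. The conjecture that such sensitivities always
exclude blow-up in \eqref{eq-model} was settled in \cite{AH}, where a coupling
to a fluid is also considered.

\emph{Nondecaying sensitivity with logistic damping.}
A source $au-bu^2$ in the first equation gives a space-time $L^2$ bound for $u$,
and hence a uniform $H^1$ bound for $v$, regardless of $\chi$. In this setting,
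Winkler \cite{WOrlicz} proved boundedness when $\chi$ and $\chi'$ are bounded.
Li, Liu and Mei \cite{LLM} allowed repulsive sensitivities of up to
double-exponential growth by means of the energies
$\io uw(v)+\io w'(v)|\nabla v|^2$. This extended earlier work of Li and Liu on
power weights, described in \cite[Section 1.1]{LLM}. Neither of the two starting
bounds is available for \eqref{eq-model}.

\subsection{Main result and proof strategy}
Our standing hypotheses are
\begin{equation}\label{eq-data}
0\le u_0\in C^0(\overline\Omega),\quad m=\io u_0>0,\quad
0\le v_0\in W^{1,\infty}(\Omega),\quad \chi\in C^2([0,\infty)).
\end{equation}
The domain need not be convex, and $\chi$ may change sign.

\begin{theorem}\label{thm-main}
Let \eqref{eq-data} hold, and let $\chi$ satisfy either of the following.
\begin{enumerate}
\item[\textup{(i)}] There are $\alpha\in\mathbb R$ with $\alpha m<4\pi$ and a
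sequence $s_j\to\infty$ such that
\begin{equation}\label{eq-window}
\lim_{j\to\infty}\ \sup_{|s-s_j|\le L}|\chi(s)-\alpha|=0
\qquad\text{for every }L>0.
\end{equation}
\item[\textup{(ii)}] We have $\chi(s)\le0$ for all large $s$, and
\begin{equation}\label{eq-slow}
\lim_{s\to\infty}\frac{\chi'(s)}{1+|\chi(s)|}=0.
\end{equation}
\end{enumerate}
Then the classical solution of \eqref{eq-model} exists for all times and
\begin{equation}\label{eq-bounded}
\sup_{t\ge0}\left(\|u(t)\|_{L^\infty(\Omega)}
+\|v(t)\|_{W^{1,\infty}(\Omega)}\right)<\infty.
\end{equation}
For radial data in a disk, $4\pi$ may be replaced by $8\pi$.
\end{theorem}

\begin{corollary}\label{cor-main}
Let \eqref{eq-data} hold. Suppose that $\chi$ has a finite limit at infinity or
satisfies \eqref{eq-slow}. Then the solution is global and satisfies
\eqref{eq-bounded} whenever
\[
m\liminf_{s\to\infty}\chi(s)<4\pi.
\]
\end{corollary}

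\begin{remark}
Corollary \ref{cor-main} contains the boundedness statements for
\eqref{eq-model} with constant sensitivity in \cite{NSY,CLM}. The case
$0<\chi\to0$ is due to Ahn and Hwang \cite{AH}, and we claim no novelty for it.
The following examples, in which $\beta,k>0$ are arbitrary, are not covered by
these results.
\begin{enumerate}
\item[(1)] For $\chi(s)=\alpha+\beta(1+s)^{-k}$ with $\alpha>0$, solutions are
bounded if $m<4\pi/\alpha$, although $m\sup\chi$ may be arbitrarily large.
\item[(2)] For $\chi(s)=-(1+s)^k$, and for $\chi(s)=-\exp\{(1+s)^\theta\}$ with
$0<\theta<1$, solutions of every mass are bounded. The same is true for
$\chi(s)=\beta-(1+s)^k$, which for large $\beta$ is strongly attractive at low
concentrations.
\item[(3)] The attractive sensitivity $\chi(s)=\beta(1+\sin\sqrt{1+s})$ does not
decay, yet solutions of every mass are bounded.
\end{enumerate}
Note also that \eqref{eq-window} restricts neither the growth nor the
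oscillation of $\chi$ outside a sequence of long intervals.
\end{remark}

\begin{remark}
By \cite{HW}, the constant $4\pi$ cannot be increased. Moreover, if $(u,v)$
solves the equations with $\chi\equiv\alpha>0$, then so does $(u,v+Ke^{-t})$.
Taking $K$ large in the example of \cite{HV}, we obtain finite-time blow-up for
every $\chi$ that equals $\alpha$ on a half-line. We do not prove blow-up above
the threshold for a general convergent $\chi$. Our theorem also leaves open
sensitivities such as $-e^s$ and $-2+\sin s$, which satisfy neither hypothesis.
\end{remark}

\textbf{Difficulties and proof strategy.}
The only a priori information is the conservation of mass. The hypotheses say
nothing about low concentrations, so we cannot expect a Lyapunov functional on
all of $\Omega$. We therefore bound $v$ first, by a local argument.

Given $(x_0,t_0)$ and $r>0$, let $\Lambda$ be the contribution to $v(x_0,t_0)$
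of the signal already present at time $t_0-2r^2$. Mass conservation implies that
$V=v-\Lambda$ is bounded below and exponentially integrable on the cylinder of
radius $r$, uniformly in $r$. As $r$ decreases to zero, $\Lambda$ increases
continuously to $v(x_0,t_0)$. If this value is large, we can thus choose $r$ so
that $\Lambda$ lies in a range where $\chi$ is under control. It remains to show
that $v(x_0,t_0)\le\Lambda+C$.

At a repulsive level, we localize the entropy of \cite{CLM} with a variable
coefficient, as it appears in \cite{Jiang,LLM}, and add a small multiple of
$\int uV$. A weighted interpolation inequality that uses only the mass allows us
to absorb the critical terms. A local version of the exponentially weighted
estimate of \cite{LLM} then controls $\chi(v)\nabla v$ in $L^4$.

At an attractive level, we localize \eqref{eq-free}. Its dissipation vanishes on
concentrated stationary profiles, so it does not obviously control the errors
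caused by the cutoff and by $\chi-\alpha$. The main point is that, for
$\alpha m<4\pi$, the dissipation does control
$\int(u^2+|\nabla v|^4+|\nabla u|^2/u+|D^2v|^2)$. We deduce this from the
classification of solutions of the Liouville equation.

Finally, suppose that $v$ is bounded. Logarithmic test functions, in the manner
of Moser \cite{MoserH}, show that any concentration of cells at scale $r$ leaves
behind a definite amount of mass at density about $r^{-2}$ or above. A summation
shows that this can happen at only a bounded number of dyadic scales. At any
other scale, a smallness argument bounds $u$ in $L^2$.

Section \ref{sec-prelim} sets up the cylinders and the local identities.
Repulsive and attractive levels are treated in Sections \ref{sec-rep} and
\ref{sec-att}. We bound the signal in Section \ref{sec-signal} and the cell
density in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-prelim}
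Constants $K_i$ keep their meaning throughout, constants $c_i$ belong to a single
proof, and $C$ may change from line to line. None of them depends on time, or on
the position and size of the balls and cylinders below. We abbreviate
$\|\cdot\|_{L^p(\Omega)}$ to $\|\cdot\|_p$.

The following lemma is a consequence of \cite[Lemma 3.1]{BBTW}, the strong
maximum principle and Schauder estimates.

\begin{lemma}\label{lem-local}
Under \eqref{eq-data}, problem \eqref{eq-model} has a maximal classical solution
on an interval $[0,\Tm)$. It is continuous on $\overline\Omega\times[0,\Tm)$,
and it is unique among such solutions with
$v\in L^\infty_{\rm loc}([0,\Tm);W^{1,4}(\Omega))$. On
$\overline\Omega\times(0,\Tm)$, the functions $u$, $v$ and $\nabla v$ are of
class $C^{2,1}$ and $u,v>0$. Furthermore $\io u=m$. If
$\|u\|_\infty+\|v\|_{W^{1,\infty}(\Omega)}$ is bounded on $[0,\Tm)$, then
$\Tm=\infty$.
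\end{lemma}

Put $\tau=\min\{1,\Tm/2\}$ and $B_s(x)=\{y\in\Omega:|y-x|<s\}$ for
$x\in\overline\Omega$. We fix $r_0>0$ with $2r_0^2<\tau$, so small that for
$s\le r_0$ we have $s^2\le|B_s(x)|\le\pi s^2$ and the sets $s^{-1}(B_s(x)-x)$
are uniformly Lipschitz domains. The Sobolev, Poincar\'e and Trudinger
inequalities hold on these rescaled sets with uniform constants. On $\Omega$ we
use the standard inequalities
\begin{gather}
\|f\|_2\le C(\|\nabla f\|_1+\|f\|_1),\label{eq-Sob}\\
\|f\|_4^2\le C\|f\|_2(\|\nabla f\|_2+\|f\|_2),\qquad
\|\nabla z\|_4^2\le C\|\nabla z\|_2(\|\Delta z\|_2+\|\nabla z\|_2),\label{eq-GN}
\end{gather}
the last one for $\partial_\nu z=0$. We also need the usual estimates for the
Neumann semigroup $S(t)=e^{t(\Delta-1)}$ (see \cite{Wsemigroup,Davies,Lunardi}).

\begin{lemma}\label{lem-heat}
There is $K_1>0$ such that, for $t>0$ and $1\le q\le p\le\infty$,
\begin{gather*}
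\|S(t)f\|_p+t^{\frac12}\|\nabla S(t)f\|_p+t\|(\Delta-1)S(t)f\|_p
\le K_1t^{-(\frac1q-\frac1p)}e^{-\frac t2}\|f\|_q,\\
\|\nabla S(t)f\|_\infty\le K_1\|f\|_{W^{1,\infty}(\Omega)},\qquad
\|S(t)\nabla\cdot F\|_\infty\le K_1t^{-\frac34}e^{-\frac t2}\|F\|_4,
\end{gather*}
where $F\cdot\nu=0$ on $\partial\Omega$. For $t\le1$, the kernel of $S(t)$ lies
between $0$ and $K_1|x-y|^{-2}$.
\end{lemma}

For $0\le\sigma\le\min\{t,1\}$, the part of the signal older than $\sigma$ is
\begin{equation}\label{eq-old}
v^\sigma(t)=S(\sigma)v(t-\sigma)=S(t)v_0+\int_\sigma^tS(s)u(t-s)\,ds.
\end{equation}
It is continuous and nonincreasing in $\sigma$, and $v^0=v$.

\begin{lemma}\label{lem-old}
There is $A\ge1$ such that, for $0<\sigma'\le\sigma\le\min\{t,1\}$,
\begin{gather}
v^\sigma\le A\Bigl(1+\log\frac1\sigma\Bigr),\qquad
|\nabla v^\sigma|\le\frac A{\sqrt\sigma},\qquad
|(\Delta-1)v^\sigma|\le\frac A\sigma,\label{eq-old1}\\
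v^{\sigma'}-v^\sigma\le A\log\frac\sigma{\sigma'},\qquad
\|v-v^\sigma\|_1\le A\sigma,\qquad
\|\nabla(v-v^\sigma)\|_1\le A\sqrt\sigma.\label{eq-old2}
\end{gather}
If $s^2\le\sigma\le2s^2$ and $x\in\overline\Omega$, then at time $t$
\begin{equation}\label{eq-BMO}
\int_{B_s(x)}|\nabla v|\le5As,\qquad
\int_{B_s(x)}\exp\Bigl\{\frac{|v-v^\sigma(x,t)|}{2A}\Bigr\}\le15s^2.
\end{equation}
\end{lemma}
\begin{proof}
To obtain \eqref{eq-old1} and \eqref{eq-old2}, apply Lemma \ref{lem-heat} in
\eqref{eq-old}, with $q=\infty$ for $v_0$ and $q=1$ for $u$. The two gradient
bounds give the first part of \eqref{eq-BMO}. Let $z=v-v^\sigma\ge0$ and
$\mu\ge0$. By \eqref{eq-old2} with $\sigma'=\sigma e^{-\mu}$,
\[
|\{z>A(1+\mu)\}|\le|\{v-v^{\sigma'}>A\}|\le\sigma e^{-\mu}.
\]
Hence $\int_{B_s(x)}e^{z/(2A)}\le e^{1/2}(\pi s^2+\sigma)$. Since
$|v-v^\sigma(x,t)|\le A+z$ on $B_s(x)$, the second part follows.
\end{proof}

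By a \emph{cylinder} we shall always mean a set
\[
Q_r=B_r\times[t_0-r^2,t_0],\qquad B_r=B_r(x_0),
\]
with $x_0\in\overline\Omega$, $\tau\le t_0<\Tm$ and $0<r\le r_0$. Its
\emph{level} $\Lambda$ and the shifted signal $V$ are
\[
\Lambda=v^{2r^2}(x_0,t_0),\qquad V=v-\Lambda.
\]
We also set $h(t)=S(t-t_0+2r^2)v(t_0-2r^2)$ for $t_0-2r^2\le t\le t_0$.

\begin{lemma}\label{lem-level}
For every cylinder and every $t\in[t_0-r^2,t_0]$,
\begin{equation}\label{eq-level}
\|\nabla h\|_\infty\le\frac Ar,\qquad V\ge-2A\ \text{ in }B_r,\qquad
\int_{B_r}e^{\frac{|V|}{2A}}\le25r^2,\qquad r^2\Lambda\le A.
\end{equation}
\end{lemma}
\begin{proof}
We have $h(t)=v^\sigma(t)$ with $\sigma=t-t_0+2r^2\in[r^2,2r^2]$, and
$h_t=(\Delta-1)h$. By \eqref{eq-old1}, $|\nabla h|\le A/r$ and $|h_t|\le A/r^2$.
Thus $|h(x_0,t)-\Lambda|\le A$, and $v\ge h\ge\Lambda-2A$ in $Q_r$. The last two
assertions follow from \eqref{eq-BMO} and \eqref{eq-old1}.
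\end{proof}

For $i=1,2,3$, choose smooth functions
$\zeta_i:\mathbb R^2\times(-\infty,t_0]\to[0,1]$ as follows. With
$r_i=2^{1-i}r$, the function $\zeta_i$ vanishes if $|x-x_0|\ge r_i$ or
$t\le t_0-r_i^2$, equals $1$ on $Q_{r_i/2}$, and satisfies
$|\nabla\zeta_i|\le16/r$ and $|\partial_t\zeta_i|\le32/r^2$. We write $\zeta$ for
any one of them and put $\phi=\zeta^8$. At each fixed time,
\begin{equation}\label{eq-comp}
\tfrac12\zeta(x)\le\zeta(y)\le\tfrac32\zeta(x)
\qquad\text{if }|y-x|\le\frac{r\zeta(x)}{32}.
\end{equation}
In the next lemma it is essential that no bound for $\|\nabla v\|_2$ is assumed.

\begin{lemma}\label{lem-int}
There is $K_2\ge1$, depending only on $\Omega$, $m$ and $A$, with the following
property. Let $\rho>0$ be a function on $[-2A,\infty)$ whose logarithm has
Lipschitz constant at most $\frac1{4A}$. Then, for $t\in[t_0-r^2,t_0]$,
\begin{align}
\io\phi u^2&\le K_2\io\phi\frac{|\nabla u|^2}u+\frac{K_2}{r^2},\label{eq-int-u}\\
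\io\phi\rho(V)|\nabla v|^4&\le K_2\io\phi\rho(V)|D^2v|^2
+\frac{K_2\rho(0)}{r^2}.\label{eq-int-v}
\end{align}
\end{lemma}
\begin{proof}
Estimate \eqref{eq-int-u} follows from \eqref{eq-Sob} with $f=\zeta^4u$ and the
Cauchy--Schwarz inequality.

For \eqref{eq-int-v}, extend $\rho$ by a constant to the left of $-2A$, and write
$\rho$ for $\rho(V)$. If $B=B_s(x)$ and $s\le r$, then \eqref{eq-BMO} gives
\begin{equation}\label{eq-A2}
\|\rho\|_{L^2(B)}\|\rho^{-1}\|_{L^2(B)}\le15s^2.
\end{equation}
We use Maz'ya's dyadic truncation. For $j\in\mathbb Z$, let
\begin{gather*}
s_j=10A2^{-j},\qquad q_j=\min\{(|\nabla v|-2^j)_+,2^j\},\\
E_j=\{2^{j+1}<|\nabla v|\le2^{j+2}\}\cap\{\zeta\ge32s_j/r\}.
\end{gather*}
Outside $\bigcup_jE_j$ we have $\zeta|\nabla v|\le1280A/r$. By
\eqref{eq-level}, this region contributes at most
$Cr^{-4}\int_{B_r}\rho\le C\rho(0)r^{-2}$ to the left side of \eqref{eq-int-v}.

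Now let $B=B_{s_j}(x)$ with $x\in E_j$, so that $s_j\le r$. By \eqref{eq-BMO},
$|B\cap\{q_j>0\}|\le5As_j2^{-j}\le|B|/2$. The Sobolev--Poincar\'e and H\"older
inequalities therefore yield
\[
\|q_j\|_{L^4(B)}^2\le C\|\nabla q_j\|_{L^{4/3}(B)}^2
\le C\|\rho^{-1}\|_{L^2(B)}\int_B\rho|\nabla q_j|^2.
\]
Since $q_j=2^j$ on $E_j$, we infer from \eqref{eq-A2} that
\[
\int_{B\cap E_j}\rho|\nabla v|^4
\le256\cdot4^j\|\rho\|_{L^2(B)}\|q_j\|_{L^4(B)}^2
\le CA^2\int_B\rho|\nabla q_j|^2.
\]
By \eqref{eq-comp}, we may insert the factor $\phi$ on both sides. Cover $E_j$ by
such balls with bounded overlap, and sum over the balls and over $j$. As
$\sum_j|\nabla q_j|^2\le|D^2v|^2$ almost everywhere, we arrive at
\eqref{eq-int-v}.
\end{proof}

We next isolate the terms that are subcritical under scaling. Set
\[
Z=u^2+|\nabla v|^4+\frac{|\nabla u|^2}u+|D^2v|^2,\qquad N(t)=\io\phi Z.
\]
The letter $\R$ denotes any function of time with
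$|\R|\le Cr^{-2}(1+r^2N)^{7/8}$. By Young's inequality, such a \emph{remainder}
satisfies
\begin{equation}\label{eq-rem}
|\R|\le\delta N+C(\delta)r^{-2}\qquad\text{for every }\delta>0.
\end{equation}
From now on, $\kappa\in(0,\frac1{80A}]$ is a fixed number depending only on
$\Omega$, $m$ and $A$. Two further smallness conditions on it appear in
Section \ref{sec-rep}. Under an integral sign, $\chi$ is evaluated at $v$ and
all weights are evaluated at $V$.

\begin{lemma}\label{lem-id}
Suppose that $|\chi(v)|\le Me^{\kappa|V|}$ in $Q_r$, and that
$w\in C^1([-2A,\infty))$ satisfies $|w(s)|+|w'(s)|\le Me^{4\kappa|s|}$. Then, on
$[t_0-r^2,t_0]$,
\begin{align}
\frac d{dt}\io\phi u\log(r^2u)
&=-\io\phi\frac{|\nabla u|^2}u+\io\phi\chi\nabla u\cdot\nabla v+\R,\label{id1}\\
\frac d{dt}\io\phi uw
&=\io\phi w'\bigl(-\nabla u\cdot\nabla v+u\chi|\nabla v|^2+u\Delta v+u^2\bigr)
+\R,\label{id2}\\
\frac12\frac d{dt}\io\phi w|\nabla v|^2
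&=\io\phi w\bigl(\nabla u\cdot\nabla v-|D^2v|^2\bigr)
+\io\phi w'\Bigl(\frac u2|\nabla v|^2+\Gamma\Bigr)+\R,\label{id3}\\
\io\phi w\nabla u\cdot\nabla v
&=-\io\phi u\bigl(w\Delta v+w'|\nabla v|^2\bigr)+\R,\label{id4}\\
\io\phi|D^2v|^2&=\io\phi|\Delta v|^2+\R.\label{id5}
\end{align}
Here $\Gamma=\frac12|\nabla v|^2\Delta v-D^2v(\nabla v,\nabla v)$, so that
$|\Gamma|\le|\nabla v|^2|D^2v|$. The constants in the remainders depend on $M$,
but not on the cylinder or its level.
\end{lemma}
\begin{proof}
Put $F=\nabla u-u\chi\nabla v$. We use $u_t=\nabla\cdot F$, the signal equation
and its gradient, and integrate by parts once. The integrands not displayed in
\eqref{id1}--\eqref{id5} are, in this order,
\begin{gather*}
\phi_tu\log(r^2u)-(1+\log(r^2u))F\cdot\nabla\phi,\qquad
\phi_tuw-wF\cdot\nabla\phi-\phi uvw',\\
\tfrac12(\phi_tw-2\phi w-\phi vw')|\nabla v|^2-wD^2v(\nabla v,\nabla\phi),\\
-uw\nabla v\cdot\nabla\phi,\qquad
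\Delta v\nabla v\cdot\nabla\phi-D^2v(\nabla v,\nabla\phi).
\end{gather*}
In addition, \eqref{id3} contains
$\frac12\int_{\partial\Omega}\phi w\,\partial_\nu|\nabla v|^2$, and \eqref{id5}
contains the same term with $w=1$. Differentiating the Neumann condition along
the boundary gives $|\partial_\nu|\nabla v|^2|\le C|\nabla v|^2$. By the trace
inequality in $W^{1,1}(\Omega)$, the boundary term is bounded by
\[
C\io\Bigl((\phi+|\nabla\phi|)|w||\nabla v|^2+\phi|w'||\nabla v|^3
+\phi|w||\nabla v||D^2v|\Bigr).
\]
Let $Y=1+r^4Z$. Using \eqref{eq-level} for the bound on $v$, we have in $Q_r$
\begin{gather*}
r^2\Bigl(u+|\nabla v|^2+|D^2v|+\frac{|\nabla u|}{\sqrt u}\Bigr)\le CY^{\frac12},
\qquad r\sqrt u\,(1+|\log(r^2u)|)\le CY^{\frac38},\\
\frac{r^2|F|}{\sqrt u}\le Ce^{\kappa|V|}Y^{\frac12},\qquad
r^2v\le Ce^{\kappa|V|},\qquad
\phi+r|\nabla\phi|+r^2|\phi_t|\le C\phi^{\frac78}.
\end{gather*}
As $r\le1$, each of the integrands above is at most
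$Cr^{-4}e^{5\kappa|V|}(\phi Y)^{7/8}$ in modulus. Finally, H\"older's
inequality, \eqref{eq-level} and $40\kappa\le\frac1{2A}$ give
\begin{equation}\label{eq-rem2}
r^{-4}\int_{B_r}e^{5\kappa|V|}(1+r^4\phi Z)^{\frac78}
\le Cr^{-2}(1+r^2N)^{\frac78}.
\end{equation}
All omitted terms are therefore remainders.
\end{proof}

\section{Estimates at repulsive signal levels}\label{sec-rep}
Suppose that $-\chi(v)$ is close to a slowly varying positive weight $\rho(V)$.
Differentiating $\int u\log u+\frac12\int\rho|\nabla v|^2$ leaves the term
$\frac12\int\rho'u|\nabla v|^2$, in which $\rho'$ may be large. We compensate for
it with the derivative of $\kappa\int uV$.

\begin{lemma}\label{lem-rep}
Let $\rho\in C^1([-2A,\infty))$ satisfy $\rho\ge\kappa$ and
$|\rho'|\le\kappa\rho$. There is $K_3=K_3(\rho(0))$ such that every cylinder on
which $|\chi(v)+\rho(V)|\le2\kappa$ satisfies
\begin{equation}\label{eq-rep}
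\iint_{Q_{r/2}}Z\le K_3.
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{lem-id} applies, since $|\chi(v)|\le3\rho(V)\le3\rho(0)e^{\kappa|V|}$.
With $\phi=\zeta_1^8$, let
\[
\mathcal E=\io\phi\Bigl(u\log(r^2u)+\frac\rho2|\nabla v|^2+\kappa uV\Bigr),
\qquad H=\io\phi\Bigl(\frac{|\nabla u|^2}u+\rho|D^2v|^2\Bigr).
\]
The sum of \eqref{id1}, of \eqref{id2} with $w(s)=\kappa s$, and of \eqref{id3}
with $w=\rho$ is
\begin{align*}
\mathcal E'+H={}&\io\phi(\chi+\rho-\kappa)\nabla u\cdot\nabla v
+\io\phi\Bigl(\frac{\rho'}2+\kappa\chi\Bigr)u|\nabla v|^2\\
&+\io\phi\rho'\Gamma+\kappa\io\phi u\Delta v+\kappa\io\phi u^2+\R.
\end{align*}
Our assumptions imply $\frac{\rho'}2+\kappa\chi\le2\kappa^2$. Together with
Young's inequality, they also give
\begin{align*}
|(\chi+\rho-\kappa)\nabla u\cdot\nabla v|
&\le\frac{|\nabla u|^2}{2u}+\frac92\kappa^2u|\nabla v|^2,&
|\rho'\Gamma|&\le\frac\rho4|D^2v|^2+\kappa^2\rho|\nabla v|^4,\\
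\frac{13}2\kappa^2u|\nabla v|^2&\le4\kappa u^2+4\kappa^2\rho|\nabla v|^4,&
\kappa u|\Delta v|&\le\frac\rho4|D^2v|^2+2\kappa u^2.
\end{align*}
Consequently,
\[
\mathcal E'+\frac12H\le7\kappa\io\phi(u^2+\rho|\nabla v|^4)+\R.
\]
We require $28\kappa K_2\le1$. Lemma \ref{lem-int} then yields
$\mathcal E'+\frac14H\le\R$. Since $\rho\ge\kappa$, the same lemma shows that
$N\le C(H+r^{-2})$. By \eqref{eq-rem},
\[
\mathcal E'+c_1N\le c_2r^{-2}
\]
with $c_1>0$. Now $\mathcal E(t_0-r^2)=0$, while
$\mathcal E\ge-\frac\pi e-2A\kappa m$ by \eqref{eq-level}. Integration over
$(t_0-r^2,t_0)$ proves \eqref{eq-rep}.
\end{proof}

For unbounded $\chi$, we need a weight in the bound for $|\nabla v|^4$. We
localize the exponentially weighted estimate of Li, Liu and Mei
\cite[Section 3]{LLM}, in which the entropy dissipation serves as an integrable
Gr\"onwall coefficient.

\begin{lemma}\label{lem-weight}
In the situation of Lemma \ref{lem-rep}, suppose also that $\chi(v)\le0$ in
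$Q_r$. Then there is $K_4=K_4(\rho(0))$ such that
\[
\iint_{Q_{r/4}}\chi(v)^4|\nabla v|^4\le K_4.
\]
\end{lemma}
\begin{proof}
Take $\phi=\zeta_2^8$ and $w(s)=e^{4\kappa s}$, and put
\[
\mathcal G=\io\phi w\Bigl(u+\frac12|\nabla v|^2\Bigr),\qquad
I=\int_{B_{r/2}}\frac{|\nabla u|^2}u.
\]
Add \eqref{id2} and \eqref{id3}, and eliminate $\nabla u\cdot\nabla v$ by
\eqref{id4}. Dropping nonpositive terms, we find
\begin{align}
\mathcal G'+\io\phi w|D^2v|^2
&\le\io\phi w\bigl(u|\Delta v|+4\kappa u^2+2\kappa u|\nabla v|^2
+4\kappa|\Gamma|\bigr)+\R\notag\\
&\le\io\phi w\Bigl(\frac12|D^2v|^2+4u^2+17\kappa^2|\nabla v|^4\Bigr)+\R.
\label{eq-G}
\end{align}
We apply \eqref{eq-Sob} to $\zeta_2^4u\sqrt w$ and use the Cauchy--Schwarz
inequality. With $c_1=c_1(\Omega,m)$, this gives
\[
\io\phi wu^2\le c_1I\mathcal G+c_1\kappa^2\io\phi wu|\nabla v|^2
+\frac{c_1}{r^2}\io\zeta_2^6wu.
\]
The last term is a remainder by \eqref{eq-rem2}, because
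$\zeta_2^6r^2u\le(r^4\phi Z)^{1/2}$. Thus, by Young's inequality,
\[
\io\phi wu^2\le2c_1I\mathcal G+c_1^2\kappa^4\io\phi w|\nabla v|^4+\R.
\]
Our last requirement on $\kappa$ is $(17\kappa^2+4c_1^2\kappa^4)K_2\le\frac14$.
Then \eqref{eq-G} and \eqref{eq-int-v} imply
\[
\mathcal G'+\frac14\io\phi w|D^2v|^2\le8c_1I\mathcal G+\R.
\]
By \eqref{eq-rep} and \eqref{eq-rem}, the integrals of $I$ and $|\R|$ over
$(t_0-r^2/4,t_0)$ are bounded, and $\mathcal G$ vanishes at the left endpoint.
Gr\"onwall's inequality bounds $\mathcal G$ and then $\iint\phi w|D^2v|^2$.
Hence \eqref{eq-int-v} bounds $\iint\phi w|\nabla v|^4$. It remains to note that
$\chi(v)^4\le Cw(V)$ in $Q_r$, since $V\ge-2A$.
\end{proof}

\section{Estimates at attractive signal levels}\label{sec-att}
In this section $0<\alpha<4\pi/m$ and $\phi=\zeta_1^8$. We consider only
cylinders on which $|\chi(v)-\alpha|\le1$, so that Lemma \ref{lem-id} applies
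with uniform constants. The local free energy and its dissipation are
\begin{align*}
\mathcal F&=\io\phi\Bigl(u\log(r^2u)-\alpha uV+\frac\alpha2|\nabla v|^2\Bigr),\\
\mathcal D&=\io\phi\bigl(u|\nabla\log u-\alpha\nabla v|^2
+\alpha|\Delta v+u|^2\bigr).
\end{align*}

Moser's theorem \cite{Moser} states that $\int_Ge^{4\pi f^2}\le C|G|$ for every
bounded planar domain $G$ and every $f\in H_0^1(G)$ with
$\int_G|\nabla f|^2\le1$. Fix $\gamma\in(\frac{\alpha m}2,2\pi)$. After reducing
$r_0$, we have
\begin{equation}\label{eq-Moser}
\int_{B_r}e^{\gamma f^2}\le Cr^2
\end{equation}
for all $f\in H^1(\Omega)$ that vanish outside $B_r$ and satisfy
$\|\nabla f\|_2\le1$. Indeed, if the disk around $x_0$ meets $\partial\Omega$, we
straighten the boundary by a map that is nearly an isometry and reflect $f$
evenly. The new function is supported in a disk of radius $Cr$. Its Dirichlet
integral is at most $2+o(1)$ as $r_0\to0$, and hence at most $4\pi/\gamma$.

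The first lemma is a scale-invariant local form of the lower bound in \cite{NSY}.

\begin{lemma}\label{lem-lower}
There is $K_5>0$ such that $\mathcal F\ge-K_5$ on $[t_0-r^2,t_0]$.
\end{lemma}
\begin{proof}
Let $f=\zeta_1^4V$ and $E=1+\|\nabla f\|_2^2$. Wherever $\phi>0$,
\[
\alpha V\le\frac{\gamma f^2}E+\frac{\alpha^2E}{4\gamma\phi}.
\]
Multiply by $\phi u$, and use $\xi\eta\le\xi\log\xi+e^\eta$ with $\xi=r^2u$ and
$\eta=\gamma f^2/E$. In view of \eqref{eq-Moser},
\[
\alpha\io\phi uV\le\io\phi u\log(r^2u)+C+\frac{\alpha^2E}{4\gamma}\int_{B_r}u.
\]
By \eqref{eq-level} we have $\int_{B_r}V^2\le Cr^2$, and therefore
$E\le(1+\delta)\io\phi|\nabla v|^2+C(\delta)$ for every $\delta>0$. Since
$\frac{\alpha^2m}{4\gamma}<\frac\alpha2$, a small $\delta$ gives the claim.
\end{proof}

Subcriticality enters a second time, through the theorem of Chen and Li
\cite{CL}: every smooth solution of $-\Delta G=e^G$ in $\mathbb R^2$ with
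$\int_{\mathbb R^2}e^G<\infty$ satisfies
\begin{equation}\label{eq-CL}
\int_{\mathbb R^2}e^G=8\pi.
\end{equation}

\begin{lemma}\label{lem-diss}
There is $K_6\ge1$ such that $N\le K_6(\mathcal D+r^{-2})$ on $[t_0-r^2,t_0]$.
\end{lemma}
\begin{proof}
We work at a fixed time. We have $|\Delta v|^2\le2|\Delta v+u|^2+2u^2$ and
\[
\frac{|\nabla u|^2}u\le2u|\nabla\log u-\alpha\nabla v|^2
+\alpha^2(u^2+|\nabla v|^4).
\]
Combining these bounds with \eqref{id5}, with \eqref{eq-int-v} for $\rho=1$, and
with \eqref{eq-rem}, we get
\begin{equation}\label{eq-N1}
N\le c_1\Bigl(\mathcal D+\io\phi u^2+r^{-2}\Bigr).
\end{equation}

Given $\varepsilon>0$, let $\lambda$ be the least number in $[(32/r)^2,\infty)$
such that
\begin{equation}\label{eq-lambda}
\int_{B_{s(x)}(x)}u\le\varepsilon\quad\text{for all }x\in\overline\Omega,
\qquad\text{where }s(x)=\sqrt{\phi(x)/\lambda}.
\end{equation}
It exists because $u$ is bounded at the given time. Since
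$s(x)\le r\zeta_1(x)/32$, property \eqref{eq-comp} holds on $B=B_{s(x)}(x)$. If
$\phi(x)>0$, the rescaled embedding of $W^{1,1}(B)$ into $L^2(B)$ gives
\[
\int_B\phi u^2\le C\phi(x)\Bigl(\int_B|\nabla u|+\frac1{s(x)}\int_Bu\Bigr)^2
\le C\varepsilon\Bigl(\int_B\phi\frac{|\nabla u|^2}u+\lambda\int_Bu\Bigr).
\]
By Besicovitch's covering theorem, $\io\phi u^2\le c_2\varepsilon(N+\lambda)$,
with $c_2$ independent of $\varepsilon$. We fix $\varepsilon=1/(2c_1c_2)$. Then
\eqref{eq-N1} becomes
\begin{equation}\label{eq-N2}
N\le c_3(\mathcal D+\lambda).
\end{equation}

It suffices to show that $\lambda\le C(\mathcal D+r^{-2})$. Otherwise there is a
sequence of cylinders and times, whose index we suppress, along which
\[
r^2\lambda\to\infty,\qquad\mathcal D/\lambda\to0.
\]
By minimality of $\lambda$, equality eventually holds in \eqref{eq-lambda} at
some point $x$. Write $s=s(x)$, so that $0<s\le\lambda^{-1/2}\to0$, and define
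\[
\tilde u(y)=s^2u(x+sy),\qquad
\tilde v(y)=v(x+sy)-\frac1{|B_s(x)|}\int_{B_s(x)}v.
\]
Let $\widetilde B$ be the part of $s^{-1}(\Omega-x)$ where
$|y|<r\zeta_1(x)/(32s)$. This radius is at least $r\sqrt\lambda/32$, so it tends
to infinity. By \eqref{eq-comp}, $\phi(x+sy)\ge2^{-8}s^2\lambda$ for
$y\in\widetilde B$. A change of variables and \eqref{eq-N2} give
\begin{gather*}
\int_{\widetilde B}\bigl(4|\nabla\sqrt{\tilde u}|^2+|\nabla\tilde v|^4
+|D^2\tilde v|^2\bigr)\le\frac{2^8N}\lambda\le C,\\
\int_{\widetilde B}\bigl(|2\nabla\sqrt{\tilde u}
-\alpha\sqrt{\tilde u}\,\nabla\tilde v|^2
+\alpha|\Delta\tilde v+\tilde u|^2\bigr)\le\frac{2^8\mathcal D}\lambda\to0.
\end{gather*}
Moreover, the mass of $\tilde u$ in $\widetilde B$ is at most $\int_{B_r}u\le m$,
and its mass in the unit disk equals $\varepsilon$.

Along a subsequence, the domains $s^{-1}(\Omega-x)$ converge locally in $C^2$ to
a set $P$, which is the plane or a half-plane. In the second case we straighten
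the boundaries by maps converging locally in $C^2$ to the identity. Along a
further subsequence, $\sqrt{\tilde u}\rightharpoonup f$ in
$H^1_{\rm loc}(\overline P)$ and $\tilde v\rightharpoonup g$ in
$H^2_{\rm loc}(\overline P)$. By Rellich's theorem, $\sqrt{\tilde u}$ and
$\nabla\tilde v$ converge strongly in $L^4_{\rm loc}(\overline P)$. Therefore
\[
2\nabla f=\alpha f\nabla g,\qquad-\Delta g=f^2,\qquad
\varepsilon\le\int_Pf^2\le m,
\]
and $\partial_\nu g=0$ on $\partial P$. The first equation says that
$fe^{-\alpha g/2}$ is constant, so $f^2=ce^{\alpha g}$ with $c>0$. If $P$ is a
half-plane, we reflect $g$ evenly. Then $G=\alpha g+\log(\alpha c)$ belongs to
$H^2_{\rm loc}(\mathbb R^2)$ and solves $-\Delta G=e^G$. It is smooth by elliptic
regularity, and $\int_{\mathbb R^2}e^G\le2\alpha m<8\pi$. This contradicts
\eqref{eq-CL}.
\end{proof}

\begin{lemma}\label{lem-att}
There are $\varepsilon_0\in(0,1)$ and $K_7>0$ such that every cylinder on which
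$|\chi(v)-\alpha|\le\varepsilon_0$ satisfies
\[
\iint_{Q_{r/2}}Z\le K_7.
\]
\end{lemma}
\begin{proof}
By \eqref{id3}--\eqref{id5} with $w=1$,
\[
\frac12\frac d{dt}\io\phi|\nabla v|^2=-\io\phi(\Delta v+u)\Delta v+\R.
\]
Together with \eqref{id1}, and \eqref{id2} for $w(s)=-\alpha s$, this gives
\begin{align*}
\mathcal F'&=-\io\phi u(\nabla\log u-\chi\nabla v)\cdot
(\nabla\log u-\alpha\nabla v)-\alpha\io\phi|\Delta v+u|^2+\R\\
&\le-\frac12\mathcal D+\frac{\varepsilon_0^2}2\io\phi u|\nabla v|^2+\R
\le-\frac12\mathcal D+\varepsilon_0^2N+\R.
\end{align*}
Choose $\varepsilon_0^2=1/(4K_6)$. By Lemma \ref{lem-diss} and \eqref{eq-rem},
$\mathcal F'+\frac1{8K_6}N\le Cr^{-2}$. We integrate in time and use
$\mathcal F(t_0-r^2)=0$ and Lemma \ref{lem-lower}.
\end{proof}

\begin{remark}\label{rem-radial}
For radial solutions in a disk, these three lemmas hold whenever
$0<\alpha m<8\pi$. Take $r_0$ smaller than half the radius of $\Omega$. If
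$\{|x-x_0|<r\}\subset\Omega$, then \eqref{eq-Moser} holds with
$\gamma=4\pi>\frac{\alpha m}2$. Along such cylinders $P=\mathbb R^2$ in Lemma
\ref{lem-diss}, so that $\int e^G\le\alpha m<8\pi$. For every other cylinder,
$B_r$ is disjoint from its reflection through the center of $\Omega$, whence
$\int_{B_r}u\le m/2$. The strict mass inequality was used only for
$\int_{B_r}u$, so the proofs apply with $m/2$ in place of $m$.
\end{remark}

\section{Pointwise estimates for the signal}\label{sec-signal}
The preceding space-time bounds prevent the signal from rising far above the
level of the cylinder.

\begin{lemma}\label{lem-rise}
For each $M>0$ there is $K_8(M)$ such that every cylinder with
\[
\iint_{Q_{r/4}}\bigl(u^2+\chi(v)^4|\nabla v|^4\bigr)\le M
\]
satisfies $v(x_0,t_0)\le\Lambda+K_8(M)$.
\end{lemma}
\begin{proof}
Let $f=\zeta_3u$ and $b=\chi(v)\nabla v$. Testing the cell equation with
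$\zeta_3^2u$ gives
\[
\frac12\frac d{dt}\io f^2+\io|\nabla f|^2
=\io fb\cdot(\nabla f+u\nabla\zeta_3)
+\io u^2\bigl(|\nabla\zeta_3|^2+\zeta_3\partial_t\zeta_3\bigr).
\]
Since $\io f^2|b|^2\le\|f\|_4^2\|b\|_{L^4(B_{r/4})}^2$, Young's inequality and
\eqref{eq-GN} lead to
\[
\frac d{dt}\io f^2\le C\Bigl(1+\int_{B_{r/4}}|b|^4\Bigr)\io f^2
+\frac C{r^2}\int_{B_{r/4}}u^2.
\]
As $f$ vanishes at time $t_0-r^2/4$, it follows that
$\|u(t)\|_{L^2(B_{r/8})}\le c_1(M)/r$ for $t\in[t_0-r^2/64,t_0]$. By
\eqref{eq-old},
\[
v(x_0,t_0)-\Lambda=\int_0^{2r^2}\bigl(S(s)u(t_0-s)\bigr)(x_0)\,ds.
\]
For $s\le r^2/64$, split $u$ into its parts inside and outside $B_{r/8}$. Lemma
\ref{lem-heat} bounds the integral by
\[
K_1\int_0^{r^2/64}\Bigl(\frac{c_1(M)}{r\sqrt s}+\frac{64m}{r^2}\Bigr)ds
+K_1m\int_{r^2/64}^{2r^2}\frac{ds}s,
\]
which does not depend on $r$.
\end{proof}

\begin{lemma}\label{lem-v}
Under the hypotheses of Theorem \ref{thm-main}, there is $K_9>0$ such that
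$v\le K_9$ on $\overline\Omega\times[0,\Tm)$.
\end{lemma}
\begin{proof}
Fix $\Lambda_0$ larger than both $A(2+\log\frac1{2r_0^2})$ and
$\max_{\overline\Omega\times[0,\tau]}v$. We first observe that
\begin{equation}\label{eq-select}
v(x_0,t_0)>\Lambda\ge\Lambda_0\quad\Longrightarrow\quad
\text{some cylinder $Q_r$ based at $(x_0,t_0)$ has level $\Lambda$.}
\end{equation}
Indeed, $t_0>\tau$, and the continuous function $r\mapsto v^{2r^2}(x_0,t_0)$
exceeds $\Lambda$ at $r=0$. By \eqref{eq-old1}, it is less than $\Lambda$ at
$r=r_0$.

Assume (i). If $\alpha>0$, take $\varepsilon_0$ from Lemma \ref{lem-att}, using
Remark \ref{rem-radial} in the radial case. If $\alpha\le0$, take
$\varepsilon_0=\kappa$ and use Lemma \ref{lem-rep} with
$\rho\equiv\kappa-\alpha$. In both cases, $\iint_{Q_{r/2}}Z$ is bounded uniformly
over all cylinders on which $|\chi(v)-\alpha|\le\varepsilon_0$. On these
cylinders $\chi(v)^4|\nabla v|^4\le(1+|\alpha|)^4Z$. Lemma \ref{lem-rise} thus
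provides a number $L$, independent of the level, such that all of them satisfy
$v(x_0,t_0)\le\Lambda+L$. By \eqref{eq-window}, we can now choose
$\Lambda\ge\Lambda_0$ with
\[
|\chi(s)-\alpha|\le\varepsilon_0\qquad
\text{for }\Lambda-2A\le s\le\Lambda+L+1.
\]
Suppose that $v$ attains the value $\Lambda+L+1$, for the first time at
$(x_0,t_0)$. On the cylinder given by \eqref{eq-select}, we have
$\Lambda-2A\le v\le\Lambda+L+1$ by \eqref{eq-level}. Hence
$v(x_0,t_0)\le\Lambda+L$, a contradiction.

Assume (ii). Fix $\Lambda\ge\Lambda_0$ such that $\chi\le0$ and
$|\chi'|\le\kappa^2(1-\chi)$ on $[\Lambda-2A,\infty)$. Then
$\rho(s)=\kappa-\chi(\Lambda+s)$ satisfies $\rho\ge\kappa$ and
$|\rho'|\le\kappa\rho$. By \eqref{eq-level}, Lemmas \ref{lem-rep} and
\ref{lem-weight} apply with this weight to every cylinder of level $\Lambda$.
From \eqref{eq-select} and Lemma \ref{lem-rise} we conclude that
$v\le\Lambda+K_8(K_3+K_4)$ everywhere.
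\end{proof}

\section{Proof of the main theorem}\label{sec-proof}
From here on, the hypotheses on $\chi$ enter only through Lemma \ref{lem-v}. Let
$\tau\le t_0<\Tm$ and $0<r\le r_0$. With $h$ as in Section \ref{sec-prelim}, set
\[
J=[t_0-r^2,t_0],\qquad U=r^2u,\qquad b=\chi(v)\nabla v,\qquad z=v-h.
\]
Then $z_t=\Delta z-z+u$, $\partial_\nu z=0$, $z(t_0-2r^2)=0$ and $0\le z\le K_9$.
Testing with $z$ gives $\frac12\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\le K_9m$.
Together with \eqref{eq-level}, this shows that
\begin{equation}\label{eq-drift}
|b|\le C\Bigl(\frac1r+|\nabla z|\Bigr)\ \text{ in }\Omega\times J,\qquad
\int_J\io|\nabla z|^2\le2K_9mr^2.
\end{equation}

\begin{lemma}\label{lem-scale}
For each $\theta>0$ there is $r_\theta>0$ with the following property. For every
$t_0\in[\tau,\Tm)$, there is $r\in[r_\theta,r_0]$ such that
\begin{equation}\label{eq-good}
|B_r(x)\cap\{U(\cdot,t)>\theta\}|\le\theta r^2
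\qquad\text{for all }x\in\overline\Omega,\ t\in J.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that, for some $r$, \eqref{eq-good} fails at $(x_1,t_1)$. Take a cutoff
$\eta$ with values in $[0,1]$ that equals $1$ on $B_r(x_1)$, vanishes outside
$B_{2r}(x_1)$ and satisfies $|\nabla\eta|\le2/r$. For $\delta>0$, the function
$g=\log(1+U/\delta)$ obeys
\[
\frac d{dt}\io\eta^2g
=\io(\eta\nabla g-2\nabla\eta)\cdot
\Bigl(\eta\nabla g-\frac{U}{U+\delta}\eta b\Bigr)
\ge-2\io\bigl(|\nabla\eta|^2+\eta^2|b|^2\bigr).
\]
Integrating over $(t_1,t_0)$ and using \eqref{eq-drift}, we find
\[
\io\eta^2g(t_0)\ge\Bigl(\theta\log\Bigl(1+\frac\theta\delta\Bigr)-c_1\Bigr)r^2,
\]
with $c_1$ independent of $\delta$. Fix $\delta=\delta(\theta)$ so that the right
side is at least $(1+4\pi)r^2$. Since $\io\eta^2\le4\pi r^2$, we obtain
$\io(g(t_0)-1)_+\ge r^2$.

Let $\psi=(u(t_0)/\delta)^{1/2}$, which does not depend on $r$. The elementary
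inequality $(\log(1+\xi^2)-1)_+\le\xi\mathbf 1_{\{\xi\ge1\}}$ for $\xi\ge0$ gives
\[
1\le\io\frac\psi r\,\mathbf 1_{\{1/r\le\psi\}}.
\]
We sum this over those $r\in\{2^{-k}r_0:k\ge0\}$ for which \eqref{eq-good} fails.
At each point of $\Omega$, the dyadic numbers $1/r\le\psi$ add up to at most
$2\psi$. There are thus at most $2\io\psi^2=2m/\delta$ such radii, and we may
take $r_\theta=2^{-2m/\delta}r_0$.
\end{proof}

\begin{lemma}\label{lem-L2}
There is $K_{10}>0$ such that $\|u(t)\|_2\le K_{10}$ for all $t\in[0,\Tm)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-local}, it suffices to consider $t_0\in[\tau,\Tm)$. Let
$0<\theta\le a<1$ be numbers to be chosen below, and take $r$ from Lemma
\ref{lem-scale}. In this proof, constants are independent of $a$ and $\theta$
unless indicated. Put
\[
f=(U-a)_+,\qquad y(t)=r^{-2}\io f^2.
\]
Since $|\{U>a\}|\le mr^2/a$, estimate \eqref{eq-drift} gives, on $J$,
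\begin{equation}\label{eq-b}
\int_{\{U>a\}}|b|^2\le\frac Ca\bigl(1+\|\nabla z\|_2^2\bigr).
\end{equation}

We first find a time at which $y$ is small. For $g=(\log(U/a))_+$,
\[
\frac d{dt}\io\Bigl(g+\min\Bigl\{\frac Ua,1\Bigr\}\Bigr)
=\io\nabla g\cdot(\nabla g-b)
\ge\frac12\io|\nabla g|^2-\frac12\int_{\{U>a\}}|b|^2.
\]
The differentiated integral lies between $0$ and $mr^2/a$. Hence
$\int_J\|\nabla g\|_2^2\le Cr^2/a$ by \eqref{eq-b} and \eqref{eq-drift}. Also
$g^2\le U/a$. Chebyshev's inequality now provides $t_1\in J$ with
\begin{equation}\label{eq-t1}
\|\nabla z(t_1)\|_2^2\le C,\qquad
\io\bigl(|\nabla g(t_1)|^2+r^{-2}g(t_1)^2\bigr)\le\frac Ca.
\end{equation}
At this time, Trudinger's inequality gives $\int_Be^{8g}\le C(a)r^2$ for every
$B=B_r(x)$. As $f\le ge^g$, we deduce from \eqref{eq-good} and the H\"older and
Sobolev inequalities that
\[
\int_Bf^2\le|B\cap\{g>0\}|^{\frac14}\Bigl(\int_Be^{8g}\Bigr)^{\frac14}
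\|g\|_{L^4(B)}^2
\le C(a)\theta^{\frac14}r^2\int_B\bigl(|\nabla g|^2+r^{-2}g^2\bigr).
\]
Summing over a cover of $\Omega$ with bounded overlap, we obtain
\begin{equation}\label{eq-small}
y(t_1)\le c_1(a)\theta^{\frac14}.
\end{equation}

Next we propagate this bound. Let $[t_1,t_2]\subset J$ be an interval on which
$y\le1$. There $\|u\|_2^2\le2(1+m)r^{-2}$, because $U^2\le2f^2+2aU$. From
\[
\frac d{dt}\|\nabla z\|_2^2+\|\Delta z\|_2^2\le\|u\|_2^2,
\]
together with \eqref{eq-t1} and \eqref{eq-GN}, we get
\begin{equation}\label{eq-z4}
\sup_{[t_1,t_2]}\|\nabla z\|_2^2+\int_{t_1}^{t_2}\|\nabla z\|_4^4\le C.
\end{equation}
Test the equation for $U$ with $f$. By \eqref{eq-drift} and \eqref{eq-b},
\begin{align*}
\frac d{dt}\io f^2+\io|\nabla f|^2&\le\int_{\{U>a\}}(f+a)^2|b|^2\\
&\le\frac C{r^2}\|f\|_2^2+C\|f\|_4^2\|\nabla z\|_4^2
+Ca\bigl(1+\|\nabla z\|_2^2\bigr).
\end{align*}
Using \eqref{eq-GN}, \eqref{eq-z4} and Young's inequality, we arrive at
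\[
y'\le C\bigl(r^{-2}+\|\nabla z\|_4^4\bigr)y+Car^{-2}.
\]
Since $t_2-t_1\le r^2$, it follows that $y\le c_2(y(t_1)+a)$ on $[t_1,t_2]$,
where $c_2\ge1$ is independent of $a$ and $\theta$.

Choose $a=1/(4c_2)$, and then $\theta\le a$ so small that the right side of
\eqref{eq-small} is at most $a$. Then $y\le\frac12$ on every such interval, and
by continuity $y\le\frac12$ on all of $[t_1,t_0]$. We conclude that
$\|u(t_0)\|_2^2\le2(1+m)r_\theta^{-2}$, independently of $t_0$.
\end{proof}

The remaining step is the usual semigroup argument (compare
\cite[Lemma 3.2]{BBTW}).

\begin{proof}[Proof of Theorem \ref{thm-main}]
Lemmas \ref{lem-heat} and \ref{lem-L2}, applied to \eqref{eq-old} with
$\sigma=0$, give
\[
\|\nabla v(t)\|_8\le C+K_1K_{10}\int_0^\infty s^{-\frac78}e^{-\frac s2}ds.
\]
Since $\chi(v)$ is bounded by Lemma \ref{lem-v}, we have
$\|ub\|_4\le C\|u\|_8\le C\|u\|_\infty^{3/4}$. For $T<\Tm$, let
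$X=\max_{[0,T]}\|u\|_\infty$. The representation
\[
u(t)=S(t)u_0+\int_0^tS(t-s)\bigl(u-\nabla\cdot(ub)\bigr)(s)\,ds
\]
and Lemma \ref{lem-heat} yield $X\le C(1+X^{3/4})$, with $C$ independent of $T$.
Thus $u$ is bounded on $\Omega\times[0,\Tm)$. Another application of Lemma
\ref{lem-heat} to \eqref{eq-old} bounds $\|\nabla v\|_\infty$. By Lemma
\ref{lem-local}, $\Tm=\infty$, and \eqref{eq-bounded} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
If $\chi$ has a finite limit, then (i) holds with $\alpha$ equal to this limit.
Suppose now that \eqref{eq-slow} holds. If $\chi(s)\to-\infty$, then (ii)
applies. Otherwise $\limsup\chi>-\infty$ and $\liminf\chi<4\pi/m$. By continuity,
there are a real $\alpha<4\pi/m$ and $s_j\to\infty$ with $\chi(s_j)\to\alpha$.
Condition \eqref{eq-slow} says that the derivative of
$\operatorname{arsinh}\chi$ tends to zero, and \eqref{eq-window} follows.
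\end{proof}

\end{document}
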